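\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\ba}{{\bf a}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\pr}{{\rm pr}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Newton polytopes and Weyl groups}
\author{Claude}
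\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the generic hypersurface in the torus ${\mathbb T}^m$ with a given set of exponents, and let $\Delta$ be its Newton polytope. Adolphson and Sperber proved that the Picard-Fuchs equation of the lowest weight part of $H^{m-1}_{\rm DR}(X)$ has algebraic solutions if $m=2n+1$ and $n\Delta$ has no interior lattice points. We describe the Galois group of these solutions. If the exponents generate the lattice and the equation is nontrivial, its monodromy representation is induced from a tensor product of reflection representations of Weyl groups. The number of factors is the codimension of the discriminant. We also show that the condition on $m$ and $\Delta$ is necessary for the existence of even one nonzero algebraic solution.
\end{abstract}
\maketitle

\section{Introduction}

Once a hypergeometric function is known to be algebraic, one wants to know its Galois group. For $_2F_1$ the answer is contained in the list of Schwarz \cite{S}. For $_nF_{n-1}$ the local monodromy at $1$ is a complex reflection, and Beukers and Heckman \cite{BH} used this to reduce the question to the theory of finite reflection groups. The algebraic series of factorial ratios studied by Rodriguez-Villegas \cite{RV} have monodromy defined over $\Q$, so the reflection groups that occur for them are Weyl groups. For example, the series
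\begin{equation}\label{cheb}
\sum_{k=0}^\infty \frac{(30k)!\,k!}{(15k)!\,(10k)!\,(6k)!}\,t^k
\end{equation}
gives the Weyl group of $E_8$.

In several variables, Beukers \cite{Be} found a criterion for the algebraicity of nonresonant $A$-hypergeometric systems, which Bod \cite{Bod} worked out for the classical families. Adolphson and Sperber \cite{AS} treated a resonant case that includes (\ref{cheb}). These criteria show that a group is finite without identifying it. Our purpose is to show that Weyl groups govern the situation of \cite{AS} in every dimension, even though the monodromy group need not contain any reflection.

Let $B=\{{\bf b}_1,\dots,{\bf b}_N\}\subseteq\Z^m$ have an $m$-dimensional convex hull $\Delta$, and let $X$ be the hypersurface defined by $f=\sum_j\lambda_jx^{{\bf b}_j}$ in the $m$-torus over $\C(\lambda)$. Put
\[ \sW=W_{m-1}PH^{m-1}_{\rm DR}(X), \]
the lowest weight part of the primitive cohomology. For $m\geq2$ this equals $W_{m-1}H^{m-1}_{\rm DR}(X)$. The Gauss-Manin connection makes $\sW$ a module over the ring $\sD$ of differential operators with coefficients in $\C(\lambda)$.

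\begin{theorem}[{\cite[Theorem 1.7]{AS}}]\label{ASthm}
If $m=2n+1$ and $n\Delta$ has no interior lattice points, then all solutions of $\sW$ are algebraic over $\C(\lambda)$.
\end{theorem}

We make the usual assumption of the theory of $A$-hypergeometric systems:
\begin{equation}\label{span}
\text{the differences ${\bf b}_i-{\bf b}_j$ generate $\Z^m$.}
\end{equation}
We shall see that $\sW$ is then zero or simple, and that its monodromy representation has a rational form $V$. Let $G\subseteq\GL(V)$ be the monodromy group. When it is finite, it is the Galois group over $\C(\lambda)$ of the field generated by the solutions. Let $\nabla\subseteq\C^N$ be the discriminant variety, i.e., the closure of the set of $\lambda$ for which $f$ has a singular zero in the torus.

For a root system $R$, write $\Q R$ for its rational span and $W(R)$ for its Weyl group. We say that $G\subseteq\GL(V)$ is of {\it Weyl type with $s$ factors\/} if there are irreducible root systems $R_1,\dots,R_s$ and a subspace
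\[ U\cong\Q R_1\otimes\cdots\otimes\Q R_s \]
of $V$ with the following two properties. First, $V$ is the direct sum of the distinct translates $gU$, $g\in G$, so that $V$ is induced from $U$. Second, the group through which the stabilizer of $U$ acts on $U$ contains each $W(R_i)$, acting on the $i$-th factor, as a normal subgroup. Our main result is the following.

\begin{theorem}\label{main}
Let $m$ be arbitrary. Suppose that $(\ref{span})$ holds and that $\sW\neq0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sW$ has a nonzero algebraic solution.
\item[(b)] $m=2n+1$ and $n\Delta$ has no interior lattice points.
\item[(c)] $G$ is a finite group of Weyl type with $s=\codim\nabla$ factors.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that these conditions hold.
\begin{enumerate}
\item[(a)] If $G$ acts primitively on $V$, then every nonabelian composition factor of $G$ is an alternating group or one of ${\rm PSp}_4(3)$, ${\rm Sp}_6(2)$, $\Omega_8^+(2)$.
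\item[(b)] If $\nabla$ is a hypersurface, in particular if $\Delta$ has lattice width greater than $1$, then $V$ is spanned by a root system $R$, with isomorphic components of type $A$, $D$, or $E$, such that $W(R)\subseteq G\subseteq{\rm Aut}(R)$.
\end{enumerate}
\end{corollary}

Several special cases of this picture are known. Besides the one-variable case \cite{BH}, there is the fact that the vanishing cycles of a Lefschetz pencil with finite monodromy form a root system (Deligne \cite[\S4.4]{De2}). There is also Esterov's theorem \cite{E} that a reduced irreducible square system of generic Laurent polynomials has the full symmetric group as Galois group. Our starting point is the description of $\sW$ as the Fourier transform of the intersection complex of a toric variety. This idea goes back to Gelfand, Kapranov, and Zelevinsky \cite{GKZ} and was developed for resonant parameters by Reichelt and Sevenheck \cite{RS}. Reichelt and Walther \cite{RW} proposed studying this transform in order to understand resonant monodromy. With this description, the implication (a)$\Rightarrow$(b) and the case $s=1$ follow by fairly standard arguments.

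The main work is the case $s>1$. There $\nabla$ has no meridian, so Picard-Lefschetz theory supplies no reflection. Using the description of dual defective toric varieties by Furukawa and Ito \cite{FI}, we find a divisor whose equation involves only some of the $\lambda_j$, and whose vanishing cycles form a smaller system of the same kind in the remaining variables. We then show that finiteness of $G$ forces the local monodromy around this divisor to commute with all the monodromy in the remaining variables. This splits off one tensor factor, and we continue by induction.

Section 2 identifies $\sW$ and proves (a)$\Rightarrow$(b). Sections 3 and 4 construct the divisor and compute its vanishing cycles. The commutation is proved in Sections 5 and 6, and Section 7 completes the proofs. Section 8 gives examples and says what Theorem \ref{main} leaves undetermined.

\section{De Rham cohomology and the Fourier transform}

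Sheaves have coefficients in $\Q$, extended to $\C$ when we speak of composition factors. Functors are derived, and we suppress the shifts that keep sheaves perverse. For a local coordinate $y$, the symbol $\langle y^\beta\rangle$ denotes the rank one local system with monodromy $\exp(2\pi i\beta)$ around $y=0$, and also its intermediate extension. We use the same notation for products of powers. ``General'' means outside a proper Zariski closed subset, which may depend on earlier choices.

We use the following properties of the Fourier transform $\sF$ of monodromic complexes on a vector space (\cite[\S\S6--7]{Br}, \cite[\S3.7]{KS}). It is an equivalence preserving perverse sheaves. It commutes with external products, and with duality up to $\lambda\mapsto-\lambda$. It turns $!$-direct image under a linear map into inverse image under the transpose. In families, it commutes with $!$-direct image along the parameter space. It preserves characteristic cycles, the two cotangent bundles being identified in the usual way \cite[7.25]{Br}. Finally, it corresponds to the Fourier-Laplace transform of monodromic regular holonomic modules, which is again regular.

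Let $I$ be a finite set and $T\subseteq(\C^*)^I$ a subtorus containing the scalars. Let $Y_T$ be the closure of $T$ in $\C^I$. We write $p_i$ for the coordinates on $\C^I$ and $\lambda_i$ for those on the dual space $\Lambda$, and we let $(\C^*)^I$ act on both spaces coordinatewise. Put
\[ L_T=(\Lie T)^\perp\subseteq\Lambda,\qquad \nabla_T=\overline{T\cdot L_T},\qquad P_T=\sF(\IC_{Y_T}). \]
Let $\sV_T$ be the local system obtained by restricting $P_T$ to a suitable dense open set. If $I=\emptyset$, it is a one-dimensional space.

\begin{lemma}\label{basic}
{\rm (a)} The perverse sheaf $P_T$ is absolutely simple, self-dual, and $T$-equivariant. The rank of $\sV_T$ is the multiplicity of the conormal space of the origin in the characteristic cycle of $\IC_{Y_T}$.

{\rm (b)} The conormal variety of $\nabla_T$ has multiplicity one in the characteristic cycle of $P_T$.

{\rm (c)} If $\sV_T\neq0$, $t\in(\C^*)^I$, and $t^*\sV_T\cong\sV_T$, then $t\in T$.
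\end{lemma}

\begin{proof}
Part (a) follows from the properties of $\sF$. So does (b), since by biduality $Y_T$ and $\nabla_T$ have the same conormal variety. In (c), $P_T$ is the intermediate extension of $\sV_T$, so $t^*P_T\cong P_T$. Hence $tY_T=Y_T$.
\end{proof}

For the rest of this section put $\ba_j=({\bf b}_j,1)$. By (\ref{span}) these vectors generate $\Z^{m+1}$, so $x\mapsto(x^{\ba_j})_j$ identifies $(\C^*)^{m+1}$ with a subtorus $T$ of $(\C^*)^N$. We have $\nabla_T=\nabla$.

Let $M$ be the set of lattice points in the cone generated by the $\ba_j$, and $M^\circ$ the set of those in its interior. Suppose $\Sigma\subseteq\Z^{m+1}$ is stable under addition of the $\ba_j$, and let $S(\Sigma)$ be the free $\C[\lambda]$-module with basis $\{x^u\}_{u\in\Sigma}$. Each linear form $h$ defines a $\C[\lambda]$-linear operator
\[ D_hx^u=h(u)x^u+\sum_jh(\ba_j)\lambda_jx^{u+\ba_j}. \]
Put $\sM(\Sigma)=S(\Sigma)/\sum_hD_hS(\Sigma)$. This is a module over the Weyl algebra, with $\partial_j$ acting as $\partial/\partial\lambda_j+x^{\ba_j}$. We need two results of Batyrev \cite{B}, in the form recalled in \cite[(2.6), Proposition 2.8, (2.9)]{AS}. The $\sD$-module $\sW$ is the span of $\{x^u\}_{u\in M^\circ}$ in $\C(\lambda)\otimes\sM(M)$, and the Hodge filtration satisfies
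\begin{equation}\label{hodge}
x^u\in F^{m-u_{m+1}}\sW\quad\text{for $u\in M^\circ$.}
\end{equation}

\begin{proposition}\label{ident}
The $\sD$-module $\sW$ is regular, with local system $\sV_T\otimes\C$. If $\sW\neq0$, then $\sW$ is simple and $x^u\neq0$ in $\sW$ for every $u\in M^\circ$.
\end{proposition}

\begin{proof}
Let the cone be defined by integral forms $h_1,\dots,h_t\geq0$, and let $\Sigma_k$ be the set of lattice points satisfying the first $k$ of these inequalities. On $S(\Sigma_{k-1})/S(\Sigma_k)$ the operator $D_{h_k}$ is bijective, since it is triangular with respect to the value of $h_k$ and has negative diagonal entries. The Koszul complex of this quotient is therefore acyclic, and $\sM(M)\cong\sM(\Z^{m+1})$ (compare \cite{SW}).

By the definition of direct image, $\sM(\Z^{m+1})$ is the Fourier-Laplace transform of the direct image of ${\mathcal O}_T$ under $T\hookrightarrow\C^N$, with $\partial_j$ corresponding to $p_j$. Each $x^u$ is nonzero in it. It has a unique simple submodule $\sI$, which corresponds to $\IC_{Y_T}$, and the quotient by $\sI$ is supported on $\prod p_j=0$. So $x^w\in\sI$ when $w$ is a large multiple of $\sum\ba_j$. Then $x^u\in\sI$ for all $u\in w+\sum{\mathbb N}\ba_j$. Since the $\ba_j$ generate the lattice, this includes every $u$ for which all $h_k(u)$ are sufficiently large.

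Now let $u\in M^\circ$. As $h_k(u)>0$, the relation $D_{h_k}x^u=0$ expresses $x^u$ as a $\C[\lambda]$-combination of monomials at which $h_k$ is larger and no other $h_l$ is smaller. Iterating gives $x^u\in\sI$. The span of these $x^u$ is thus a nonzero submodule of $\sI$, so it equals $\sI$, and $\sW=\C(\lambda)\otimes\sI$. If $\sW\neq0$, the simple module $\sI$ has no $\C[\lambda]$-torsion and embeds in $\sW$.
\end{proof}

We take $V$ to be a fibre of $\sV_T$.

\begin{proof}[Proof of {\rm (a)}$\Rightarrow${\rm (b)} in Theorem \ref{main}]
The algebraic solutions form a subspace stable under monodromy. By irreducibility all solutions are algebraic, and $G$ is finite. By the theorem of the fixed part \cite[\S4.1]{De1}, the variation of Hodge structure on $\sW$ becomes constant on a finite covering. Each $F^k\sW$ is therefore a $\sD$-submodule. Since $\sW$ is simple it has only one Hodge type, and by Hodge symmetry this type is $(n,n)$ with $2n=m-1$. An interior lattice point of $n\Delta$ would give $u\in M^\circ$ with $u_{m+1}=n$. Then $x^u\in F^{n+1}\sW=0$ by (\ref{hodge}), contrary to Proposition \ref{ident}.
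\end{proof}

\section{Blocks and circuits}

We return to an arbitrary $T\subseteq(\C^*)^I$ and omit the subscript $T$. Call a nonempty subset $J\subseteq I$ a {\it block\/} if $T$ contains the scalars of $(\C^*)^J$, and let $T_J$ be the identity component of $T\cap(\C^*)^J$. Given a partition of $I$ into blocks $I_1,\dots,I_r$, write $T_j=T_{I_j}$ and denote the objects attached to $T_j$ by $Y_j,\Lambda_j,L_j,\nabla_j,P_j,\sV_j$. Put
\[ c=\dim T-\sum_j\dim T_j. \]

\begin{theorem}[{Furukawa-Ito \cite[Theorem 1.3 and Corollary 1.5]{FI}}]\label{FIthm}
The codimension of $\nabla$ is the maximum of $r-c$ over all partitions of $I$ into blocks.
\end{theorem}

In the language of \cite{FI}, a partition into blocks is a presentation as a Cayley sum of $r$ sets, the subtorus $\prod T_j$ corresponds to a projection of join type, and the dual defect is $\codim\nabla-1$. We allow two coordinates to agree on $T$; deleting one of them changes neither side of the formula.

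Call a partition {\it reduced\/} if every $\nabla_j$ is a hypersurface in $\Lambda_j$ and if, whenever $J$ is the union of $k\geq2$ of the blocks,
\begin{equation}\label{red}
\dim T_J-\sum_{I_j\subseteq J}\dim T_j\leq k-2.
\end{equation}
Any subfamily of a reduced partition, with union $J$, is a reduced partition for $T_J$.

\begin{lemma}\label{exist}
There is a reduced partition with $r-c=\codim\nabla$.
\end{lemma}

\begin{proof}
Among the partitions maximizing $r-c$, take one with $r$ minimal. If some $\nabla_j$ had codimension greater than one, Theorem \ref{FIthm} for $T_j$ would give a refinement with larger $r-c$. If (\ref{red}) failed, merging the blocks in $J$ would decrease $r$ without decreasing $r-c$.
\end{proof}

Fix a reduced partition. An element $\lambda\in L_j$ defines the linear form $\eta\mapsto\sum_{i\in I_j}\lambda_i\eta_i$ on $\Lie T$, which factors through the $c$-dimensional space $\Lie(T/\prod T_l)$. Let $E_j$ be the space of these forms. A general choice of elements $\xi_j\in E_j$ defines a matroid of rank at most $c$ on $\{1,\dots,r\}$. The words independent, basis, and circuit (minimal dependent set) will refer to this matroid.

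Let $C$ be a circuit with $q+1$ elements. For $j\in C$, a general element of $E_j$ lies in the span of the other $\xi_l$ with $l\in C$, hence so does all of $E_j$. Thus $E_C=\sum_{j\in C}E_j$ is spanned by these $\xi_l$ and has dimension $q$.

Let $I_0$ be the union of the blocks not indexed by $C$. Put $T_0=T_{I_0}$, and use the subscript $0$ for the objects attached to it. The annihilator of $E_C$ in $\Lie T$ is $\Lie T_0\oplus\bigoplus_{j\in C}\Lie T_j$. We may therefore choose a subtorus $Q$ with
\begin{equation}\label{split}
T=Q\times T_0\times\prod_{j\in C}T_j,\qquad \dim Q=q,
\end{equation}
and $E_C$ is the dual of $\Lie Q$. The remaining blocks form a reduced partition for $T_0$. Its matroid is the contraction of ours by $C$, and its invariant $r-c$ is one less than ours.

Let $K$ be the finite group of elements of $Q$ whose $I_j$-component lies in $T_j$ for every $j\in C$. By (\ref{split}), only the identity of $K$ has its $I_0$-component in $T_0$. So by Lemma \ref{basic}(c),
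\begin{equation}\label{distinct}
\text{if $\sV_0\neq0$, the $\kappa^*\sV_0$ for $\kappa\in K$ are pairwise nonisomorphic.}
\end{equation}

Let $T^C$ be the projection of $T$ to $(\C^*)^{I\setminus I_0}$, and put $\nabla_C=\nabla_{T^C}$. This is a subvariety of $\Lambda_C=\prod_{j\in C}\Lambda_j$. Let $h_j$ be a reduced equation of $\nabla_j$. Choose a general point $\mu\in\prod_{j\in C}\nabla_j$ and a general vector $w\in\Lambda_C$, and put $\mu(\epsilon)=\mu+\epsilon w$.

\begin{lemma}\label{coord}
The variety $\nabla_C$ is the closure of $Q\cdot\prod_{j\in C}\nabla_j$, and it is a hypersurface. For each $\kappa\in K$, the functions $h_j(x\mu(\epsilon))$, $j\in C$, are local coordinates on $Q\times\C$ at $(x,\epsilon)=(\kappa,0)$. Multiplying them by suitable units gives coordinates $y_j$ with $\epsilon=\sum_{j\in C}y_j$.
\end{lemma}

\begin{proof}
The space $L_{T^C}$ consists of the elements of $\prod_{j\in C}L_j$ whose associated forms add up to zero. General forms $\xi_j$ satisfy a relation with all coefficients nonzero. So a general element of $\prod L_j$ can be moved into $L_{T^C}$ by the scalars of the blocks. This gives the description of $\nabla_C$.

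At a general $\lambda\in L_j$ the tangent space of $\nabla_j$ is $L_j+(\Lie T_j)\lambda$, on which $\sum_{i\in I_j}d\lambda_i$ vanishes. Hence $dh_j$ is proportional to this form at $\lambda$. By $T_j$-invariance, the differential of $x\mapsto h_j(x\mu)$ at $x=\kappa$ is a general element of $E_j$. Any $q$ of these $q+1$ differentials are independent. It follows that $Q\times\prod\nabla_j\to\Lambda_C$ is an immersion at $(\kappa,\mu)$, so $\nabla_C$ is a hypersurface. Since $w$ is general, it also follows that the stated functions are coordinates and that $d\epsilon$ is a combination of their differentials with all coefficients nonzero. Thus $\epsilon$ is a combination of these functions with unit coefficients.
\end{proof}

\section{Vanishing cycles}

By Lemma \ref{basic}(b), near a general point of $\nabla_j$ the sheaf $P_j$ has exactly one nonconstant composition factor. By self-duality this factor is either the constant sheaf on $\nabla_j$ or $\langle h_j^{1/2}\rangle$. In the second case we call the index $j$ {\it odd}. Let $o$ be the number of odd indices in the circuit $C$.

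Let $\sG$ be the inverse image of the external product of $P_0$ and the $P_j$, $j\in C$, under the map $Q\times\Lambda\to\Lambda$, $(x,\lambda)\mapsto x\lambda$. Let $\pr:Q\times\Lambda\to\Lambda$ be the projection, and let $d_0$ be the rank of $\sV_0$.

\begin{lemma}\label{theta}
The sheaf $P$ is a perverse composition factor of $\pr_!\sG$. There is a morphism $\theta:\pr_!\sG\to P$ whose cone is locally constant near a general point of $\Lambda_0\times\nabla_C$. The conormal variety of this divisor has multiplicity $|K|d_0$ in the characteristic cycle of $P$.
\end{lemma}

\begin{proof}
Put $Y'=Q\times Y_0\times\prod_{j\in C}Y_j$, and let $b:Y'\to Y$ be the birational map $(x,p)\mapsto xp$. Then $\pr_!\sG=\sF(b_!\IC_{Y'})$. Factor $b$ as a dense open immersion followed by a proper map $\bar b$. By the decomposition theorem \cite{BBD}, $\IC_Y$ is a direct summand of $\bar b_*\IC$. This gives a morphism $b_!\IC_{Y'}\to\IC_Y$, and we let $\theta$ be its Fourier transform.

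Let $\Omega$ be the open set where $p_i\neq0$ for all $i\notin I_0$, and put $T'=Q\times\prod_{j\in C}T_j$. Then $b^{-1}(\Omega)=T'\times Y_0$. The projection $T'\to T^C$ is an isogeny whose kernel is isomorphic to $K$. So $b$ is finite over $\Omega$, and our morphism is an isomorphism there. This proves the first assertion.

The orbit $O=\{0\}\times T^C$ lies in $\Omega$, and its conormal variety is that of $\Lambda_0\times\nabla_C$. Hence this conormal variety is not contained in the characteristic variety of the cone of $\theta$, which proves the second assertion. Near a point of $O$, the sheaf $\IC_Y=b_*\IC_{Y'}$ is a direct sum of $|K|$ sheaves, one for each sheet of the isogeny. In suitable coordinates, each is the external product of $\IC_{Y_0}$ and the constant sheaf on $T^C$. The last assertion now follows from Lemma \ref{basic}(a).
\end{proof}

The characteristic varieties in this lemma are $Q$-invariant. So for general $\lambda_0\in\Lambda_0$, the lemma applies at the point $(\lambda_0,\mu)$. Restrict $P$ to the transversal line $\epsilon\mapsto(\lambda_0,\mu(\epsilon))$, and restrict $\sG$ to the product of $Q$ with this line. Let $\Phi$ be the space of vanishing cycles of $P$ at $\epsilon=0$. For $\kappa\in K$, let $\B_\kappa$ be a small open ball about $(\kappa,0)$ in the coordinates $y_j$. Let $\Phi_\kappa\subseteq\Phi$ be the image, via $\theta$, of the vanishing cycles of $\epsilon_!(\sG|\B_\kappa)$.

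\begin{proposition}\label{van}
We have $\Phi=\bigoplus_{\kappa\in K}\Phi_\kappa$, and the monodromy around $\epsilon=0$ acts on $\Phi$ by $(-1)^o$. As $\lambda_0$ varies in a dense open subset of $\Lambda_0$, the spaces $\Phi_\kappa$ form the local system $\kappa^*\sV_0$.
\end{proposition}

\begin{proof}
On $\B_\kappa$, the sheaf $\sG$ is the tensor product of the fibre of $\sV_0$ at $\kappa\lambda_0$ with an external product of perverse sheaves in the single variables $y_j$. Each of these has a one-dimensional space of vanishing cycles, with monodromy $-1$ if $j$ is odd and $1$ otherwise. For the stratification by coordinate subspaces, the only critical point of $\epsilon=\sum y_j$ is the origin. Hence the map $\epsilon_!(\sG|\B_\kappa)\to\epsilon_*(\sG|\B_\kappa)$ is an isomorphism on vanishing cycles. By the Thom-Sebastiani theorem \cite{M}, these vanishing cycles are the tensor product of the fibre of $\sV_0$ at $\kappa\lambda_0$ with a line that is independent of $\lambda_0$ and has monodromy $(-1)^o$.

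The balls are disjoint, so the direct sum of these maps factors as
\[ \bigoplus_\kappa\epsilon_!(\sG|\B_\kappa)\to\epsilon_!\sG\to\bigoplus_\kappa\epsilon_*(\sG|\B_\kappa). \]
The first arrow is therefore injective on vanishing cycles. By Lemma \ref{theta}, $\theta$ identifies the vanishing cycles of the middle term with $\Phi$, and $\dim\Phi=|K|d_0$. So the first arrow is bijective on vanishing cycles.
\end{proof}

We need a circuit for which $\Phi\neq0$. Borrowing a term from \cite{BKN}, call an index $j$ {\it thin\/} if $\sV_j=0$. The support of $P_j$ is irreducible and contains $\nabla_j$, so in this case it equals $\nabla_j$.

\begin{lemma}\label{choose}
If $I\neq\emptyset$ and $\sV\neq0$, there is a circuit $C$ for which $\sV_0\neq0$.
\end{lemma}

\begin{proof}
If some circuit $C$ consists of thin indices, then $\pr_!\sG$ is supported on $\Lambda_0\times\nabla_C$. By Lemma \ref{theta} so is $P$, and $\sV=0$. We may thus assume that the set $\Theta$ of thin indices is independent. We show by induction on $r$ that this assumption alone implies both that $\sV\neq0$ and that the required circuit exists.

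If $r=1$, then $c=0$ and $\{1\}$ is a circuit. So $1$ is not thin, and $I_0=\emptyset$. If $r\geq2$, extend $\Theta$ to a basis. By (\ref{red}) at least two indices lie outside this basis. Adding either of them to the basis creates a circuit $C$, and these two circuits are distinct. For each, $\Theta\setminus C$ is independent in the contraction by $C$, so $\sV_0\neq0$ by induction. By Lemma \ref{theta}, the support of $P$ contains both divisors $\Lambda_0\times\nabla_C$. The two divisors are distinct, because their conormal varieties come from distinct orbits $O$. The support is irreducible, so it is all of $\Lambda$.
\end{proof}

\section{A local calculation}

This section describes what happens when the small ball of Section 4 meets a singularity of $\sV_0$.

Let $y_0$ and $y_j$, $j\in C$, be coordinates on $\C^{q+2}$. Let $\gamma$ be a holomorphic germ in the $y_j$, $j\in C$, that vanishes at the origin and has linear part $\sum c_jy_j$. Consider the map
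\[ \pi=(\epsilon,z)=\Big(\sum_{j\in C}y_j,\ y_0+\gamma\Big). \]
Divide $C$ into {\it classes\/} according to the value of $c_j$, and write $c_Z$ for the value on the class $Z$. Let $\C^Z$ be the corresponding coordinate subspace. We assume that for each class $Z$,
\begin{equation}\label{hyp}
\text{the restriction of $\gamma$ to $\C^Z$ is a function $\gamma_Z(\epsilon)$ of $\epsilon$ alone.}
\end{equation}

Let $\sK$ be the external product of $\langle y_0^\beta\rangle$, where $\beta\in\Q$, with sheaves $\sK_j$, $j\in C$. We suppose that each $\sK_j$ is the constant sheaf, the skyscraper at $y_j=0$, or $\langle y_j^{1/2}\rangle$. Call a class {\it odd\/} if it contains an odd number of indices of the third kind, and let $\nu$ be the number of odd classes.

\begin{lemma}\label{local}
Let $\B$ be a small open ball about the origin. Near $(0,0)$, the cohomology sheaves of $\pi_!(\sK|\B)$ are local systems on the complement of the curves $\epsilon=0$ and $z=\gamma_Z(\epsilon)$. Their composition factors have the following properties.

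{\rm (a)} If some $\sK_j$ is constant, none is ramified along $\epsilon=0$.

{\rm (b)} If no $\sK_j$ is constant and $\nu$ is odd, at most one (counted with multiplicity) is ramified along $\epsilon=0$. If this factor has finite monodromy, then $\nu=1$ or $2\beta\in\Z$, and the factor is
\begin{equation}\label{rankone}
\Big\langle\epsilon^{1/2}\prod_{Z\ {\rm odd}}(z-\gamma_Z(\epsilon))^\beta\Big\rangle.
\end{equation}
\end{lemma}

\begin{proof}
We first reduce to the case of a linear map. Consider the maps $\pi_\tau(y)=\tau^{-1}\pi(\tau y)$ on the closed unit ball, for small $\tau$, where $\pi_0$ is the linear part of $\pi$. Stratify the ball by the coordinate subspaces and their intersections with the boundary sphere.

The coordinate subspaces on which $\pi_0$ has rank less than two are the $y_0$-axis and those contained in some $\C^Z$. By (\ref{hyp}), $\pi_\tau$ maps them into the curves
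\[ \epsilon=0,\qquad z=\tau^{-1}\gamma_Z(\tau\epsilon). \]
On any other coordinate subspace, $\pi_0$ is a submersion whose kernel is transversal to the sphere. By compactness, for small $\tau$ and over a fixed small ball about $(0,0)$, the map $\pi_\tau$ is a submersion on such a subspace and on its intersection with the sphere. By Thom's first isotopy lemma, the direct images of $\sK$ are locally constant in $(\epsilon,z,\tau)$ off the above curves. These curves are smooth and have distinct tangents, so their complement is topologically independent of $\tau$. We may therefore replace $\pi$ by $\pi_0$. By homogeneity we may then replace $\B$ by $\C^{q+2}$.

Let $a,b$ be the coordinates dual to $\epsilon,z$. The Fourier transform of $\pi_{0!}\sK$ is the inverse image of $\sF(\sK)$ under the map given by $t_0=b$, $t_j=a+c_jb$. In one variable, $\sF$ exchanges the constant sheaf and the skyscraper, and it sends $\langle y^\beta\rangle$ to $\langle t^{-\beta}\rangle$ for $\beta\notin\Z$.

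A perverse composition factor supported on a line $a+c_jb=0$ transforms back to a sheaf pulled back by $z-c_j\epsilon$. Such a sheaf is unramified along $\epsilon=0$. In case (a) all factors are of this kind. In case (b) there is just one other factor. If $\beta\in\Z$, it is $\langle a^{1/2}\rangle$ on the line $b=0$, and it transforms back to $\langle\epsilon^{1/2}\rangle$. If $\beta\notin\Z$, it is
\[ \sL=\Big\langle b^{-\beta}\prod_{Z\ {\rm odd}}(a+c_Zb)^{1/2}\Big\rangle, \]
and there are three cases.

Suppose that $\nu=1$. Then $\sL$ is an external product in the coordinates $a+c_Zb$ and $b$, whose duals are $\epsilon$ and $z-c_Z\epsilon$. Its transform is (\ref{rankone}).

Suppose that $\beta\in\frac12+\Z$. Then $\sL$ descends to ${\mathbb P}^1$. Up to constant factors, its Fourier transform is its Radon transform, which on ${\mathbb P}^1$ is the substitution $(a:b)=(-z:\epsilon)$. We again obtain (\ref{rankone}).

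Suppose finally that $\nu\geq3$ and $2\beta\notin\Z$. Integrating first along the lines through the origin, we find that the stalk of the transform at a general $(\epsilon,z)$ is the first cohomology group of a rank one local system on a punctured ${\mathbb P}^1$. Its exponents are $1/2$ at the $\nu$ points $a+c_Zb=0$, $-\beta$ at $b=0$, and $\beta-\nu/2$ at $a\epsilon+bz=0$. None of these is an integer; let $\alpha_i\in(0,1)$ be their fractional parts. By \cite[Corollary 2.21]{DM}, the cohomology carries a monodromy-invariant Hermitian form whose signature is, up to order,
\[ \Big(\sum\alpha_i-1,\ \sum(1-\alpha_i)-1\Big). \]
At least three of the $\alpha_i$ equal $1/2$, so this form is indefinite. The monodromy is irreducible because $\sL$ is simple. A finite irreducible group preserves no indefinite Hermitian form, so the monodromy is infinite.
\end{proof}

\section{Monodromy in the fibres}

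For $J\subseteq I$, let $G(J)$ be the monodromy group of $\sV$ on a general fibre of the projection that forgets the $\lambda_i$ with $i\in J$. The smooth locus of $\sV$ is a topological fibration over a dense open subset of the base. So $G(J)$ is a normal subgroup of the full monodromy group $G=G(I)$.

\begin{proposition}\label{commute}
Suppose that $\sV\neq0$, that $G$ is finite, and that $C$ is a circuit with $\sV_0\neq0$. Let $V$ be the fibre of $\sV$ at $(\lambda_0,\mu(\epsilon))$, with $\lambda_0$ general and $\epsilon\neq0$ small. Let $\sigma\in G$ be the monodromy around $\epsilon=0$.

{\rm (a)} The element $\sigma$ is an involution with $(-1)$-eigenspace $\bigoplus_\kappa\Phi_\kappa$, and $\sV_0$ has finite monodromy.

{\rm (b)} For every block $J\subseteq I_0$, the group $G(J)$ preserves each $\Phi_\kappa$. Its image in $\GL(\Phi_\kappa)$ is the corresponding monodromy group of $\kappa^*\sV_0$.

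{\rm (c)} The element $\sigma$ commutes with $G(I_0)$, and the $\Phi_\kappa$ are absolutely irreducible, pairwise nonisomorphic $G(I_0)$-modules.
\end{proposition}

\begin{proof}
Since $P$ is the intermediate extension of $\sV$ and $\sigma$ has finite order, $\Phi$ is identified with the sum of the eigenspaces of $\sigma$ for eigenvalues other than $1$. As $\Phi\neq0$, Proposition \ref{van} shows that $o$ is odd and gives (a).

To prove (b), let $\ell\subseteq\Lambda_0$ be a general line through $\lambda_0$ along which only the coordinates in $J$ vary. Let $z$ be a coordinate on $\ell$, and restrict $\sV$ to the surface with coordinates $(\epsilon,z)$. The singular locus of $\sV$ is invariant under the scalars of $J$, and the direction of $\ell$ is general. Hence the singular points on the line $\ell_\epsilon=\ell\times\{\mu(\epsilon)\}$ stay bounded as $\epsilon\to0$. They converge to finitely many points of $\ell$. We add to these the finitely many points at which Proposition \ref{van} does not apply, and let $\ell^\circ$ be the complement of small discs about all of them.

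By Zariski's theorem on general lines, for small $\epsilon\neq0$ the group $G(J)$ is generated by loops in $\ell_\epsilon$. So it is generated by loops in $\ell^\circ$ together with loops about the single punctures inside the discs. The loops in $\ell^\circ$ preserve $\Phi_\kappa$, and by Proposition \ref{van} they generate on it the asserted monodromy group of $\kappa^*\sV_0$. It therefore suffices to prove the following claim: {\it a loop about one puncture inside a disc preserves $\Phi_\kappa$, and acts on it either trivially or in the same way as the boundary of the disc.}

Fix $\kappa$ and a disc. Let $\lambda'\in\ell$ be its centre, with coordinate $z=0$. Since $\ell$ is a general translate of a line, there are two possibilities. Either $P_0$ is locally constant near $\kappa\lambda'$, or $\kappa\lambda'$ is a general point of a component $D=\{h_0=0\}$ of its singular divisor, and $\kappa\ell$ is transversal to $D$. In the first case put $\gamma=0$. In the second, write the inverse image of $D$ in $Q\times\ell$ near $(\kappa,0)$ as $z=\gamma(x)$. In both cases put $y_0=z-\gamma$. Together with the $y_j$ of Lemma \ref{coord}, this gives coordinates in which the projection to the $(\epsilon,z)$-plane is the map $\pi$ of Section 5.

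We check (\ref{hyp}), which is clear in the first case. Let $Z$ be a class. The differentials $d_xy_l$, $l\in C\setminus Z$, are independent, and the equality of the $c_j$ for $j\in Z$ says that at the origin $d_x\gamma$ lies in their span. In other words, the differentials at $x=1$ of the functions
\[ h_0(x\zeta_0),\qquad h_l(x\zeta_l)\quad(l\in C\setminus Z) \]
are dependent at the point $\zeta\in D\times\prod_{l\in C\setminus Z}\nabla_l$ given by $\kappa\lambda'$ and $\kappa\mu$. This is a closed condition on $\zeta$, and there are only finitely many conditions of this form. Our point is general, so the condition holds for all $\zeta$. Hence $d_x\gamma$ lies in the span of the $d_xy_l$ at every point of $\C^Z$ near the origin. This means that on $\C^Z$ the function $\gamma$ is constant along the fibres of $\epsilon$, which is (\ref{hyp}).

Since $\sV_0$ has finite monodromy, the inverse image of $P_0$ is locally a direct sum of $d_0$ sheaves $\langle y_0^\beta\rangle$ with $\beta\in\Q$. So on a small ball $\B$ the sheaf $\sG$ is an iterated extension of sheaves $\sK$ as in Section 5. Exactly $d_0$ of these have no constant factor $\sK_j$. They all have the same odd classes, and $\nu$ is odd because $o$ is.

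Let $V'\subseteq V\otimes\C$ be the image, via $\theta$, of the stalk of $\pi_!(\sG|\B)$. It is a representation of the local fundamental group with finite image, so it is semisimple. By Lemma \ref{local}, it has at most $d_0$ irreducible summands on which $\sigma\neq1$, and all of them have the form (\ref{rankone}). On the other hand, for small $z\neq0$ the ball $\B$ contains a ball $\B_\kappa$ as in Proposition \ref{van}. So $V'$ contains $\Phi_\kappa$, which has dimension $d_0$. Thus $\Phi_\kappa\otimes\C$ is the sum of these lines, and it is stable under the local fundamental group.

Consider a puncture on a curve $z=\gamma_Z(\epsilon)$ with $Z$ odd. A loop about it acts on each line (\ref{rankone}) by $\exp(2\pi i\beta)$. A loop about any other puncture acts trivially. The boundary of the disc acts by $\exp(2\pi i\nu\beta)$. This equals $\exp(2\pi i\beta)$, because $\nu$ is odd and either $\nu=1$ or $2\beta\in\Z$. This proves the claim, and hence (b).

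By (b), $G(I_0)$ preserves the $(-1)$-eigenspace of $\sigma$. It also preserves the orthogonal complement for a $G$-invariant inner product, which is the fixed space of $\sigma$. So it commutes with $\sigma$. For $J=I_0$, the $\Phi_\kappa$ are already absolutely irreducible and pairwise nonisomorphic under the loops in $\ell^\circ$, by Lemma \ref{basic}(a) and (\ref{distinct}). (If $I_0=\emptyset$, then $K$ is trivial and $\Phi$ is a line.) This proves (c).
\end{proof}

\section{Proof of the main theorem}

Let $V$ be a $\Q$-vector space and let $G_0\supseteq G_1\supseteq\dots\supseteq G_s$ be finite subgroups of $\GL(V)$. A {\it reflection flag\/} for this chain is a sequence of subspaces $V=V_0\supseteq V_1\supseteq\dots\supseteq V_s$, with $\dim V_s=1$, that satisfies two conditions:
\begin{enumerate}
\item[(i)] $V_i$ is an absolutely irreducible $G_i$-module.
\item[(ii)] For $i\geq1$, some $\sigma_i\in G_{i-1}$ acts on $V_{i-1}$ as an involution commuting with $G_i$, and $V_i$ is a $G_i$-isotypic component of its $(-1)$-eigenspace.
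\end{enumerate}

\begin{proposition}\label{flag}
Suppose that $\sV\neq0$ has finite monodromy, and put $s=r-c$ for a reduced partition. Then there are unions of blocks $I=J_0\supseteq\dots\supseteq J_s=\emptyset$ such that the chain $G_i=G(J_i)$ has a reflection flag.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $I=\emptyset$ being trivial. Choose $C$ by Lemma \ref{choose}. With the notation of Proposition \ref{commute}, take $J_1=I_0$ and $\sigma_1=\sigma$, and let $V_1$ be the summand $\Phi_\kappa$ with $\kappa=1$. Part (c) of that proposition gives (i) and (ii) for $i=1$. By part (a), the induction hypothesis applies to $\sV_0$, whose partition has invariant $s-1$. It provides $J_2,\dots,J_s$ and a flag in $V_1$. By part (b), the groups of its chain are the images of the $G(J_i)$ in $\GL(V_1)$. So its involutions lift to elements $\sigma_i\in G(J_{i-1})$.
\end{proof}

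The remaining step is an application of Clifford theory \cite{C}.

\begin{lemma}\label{clifford}
Suppose that $G_0\supseteq\dots\supseteq G_s$ has a reflection flag. Let $\Gamma\subseteq\GL(V)$ be a group that contains $G_0$ and normalizes every $G_i$. Then $\Gamma$ is of Weyl type with $s$ factors, and the elements of each $W(R_i)$ are induced by elements of $G_0$ stabilizing $U$.
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$, then $V$ is a line and there is nothing to prove.

Let $V'$ be the $G_1$-isotypic component of $V$ containing $V_1$, and let $\Gamma'$ be its stabilizer. By Clifford's theorem, $V$ is the direct sum of the translates of $V'$, and $\Gamma'$ acts irreducibly on $V'$. Write $V'=U'\otimes V_1$, with $G_1$ acting on the second factor. Since $V_1$ is absolutely irreducible, the Skolem-Noether theorem shows that every $g\in\Gamma'$ acts as $g'\otimes g''$. The factors are determined up to scalars, and the $g'$ act irreducibly on $U'$.

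By (ii), $\sigma_1$ acts on $V'$ as $\rho\otimes1$ with $\rho$ a reflection. The $\Gamma'$-conjugates of $\sigma_1$ lie in $G_0$, so they generate a finite reflection group on the rational space $U'$. Such a group is a Weyl group. It is normalized by the $g'$. Hence it has no nonzero fixed vector, and the $g'$ permute its irreducible components transitively. Let $\Q R_1$ be the component on which $\rho$ acts nontrivially, and let $\Gamma''$ be the stabilizer of $\Q R_1\otimes V_1$. Then $V$ is the direct sum of the translates of this subspace, and $\Gamma''$ normalizes $W(R_1)$.

The factors $g''$ of the elements of $\Gamma''$, with all their scalar multiples, form a subgroup of $\GL(V_1)$. This subgroup contains the image of $G_1$ and normalizes the images of $G_1,\dots,G_s$. By induction it is of Weyl type, with a subspace $U''=\Q R_2\otimes\dots\otimes\Q R_s$ of $V_1$. Put $U=\Q R_1\otimes U''$. Then $V$ is the direct sum of the translates of $U$. The stabilizer of $U$ consists of the $g\in\Gamma''$ with $g''U''=U''$, so it normalizes every $W(R_i)$. The group $W(R_1)$ is generated by conjugates of $\sigma_1$, which act trivially on the factor $V_1$. The groups $W(R_i)$ with $i\geq2$ are induced by elements of $G_1$, which act trivially on the factor $\Q R_1$. All these elements lie in $G_0$ and stabilize $U$.
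\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We proved (a)$\Rightarrow$(b) in Section 2. Suppose that (b) holds. Then $G$ is finite by Theorem \ref{ASthm}. Choose a partition as in Lemma \ref{exist}. Proposition \ref{flag} gives a chain of normal subgroups of $G$ with a reflection flag of length $s=\codim\nabla$. Lemma \ref{clifford} with $\Gamma=G$ then gives (c). Finally, (c) implies (a), because a regular system with finite monodromy has algebraic solutions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $G$ is primitive, then $U=V$. Each element of $G$ then has the form $g_1\otimes\dots\otimes g_s$, where $g_i$ normalizes $W(R_i)$. Modulo $W(R_i)$ and scalars, $g_i$ is determined by an automorphism of the Coxeter diagram. So the quotient of $G$ by the product of the $W(R_i)$ is solvable. The nonabelian composition factors of Weyl groups are the alternating groups and the three listed groups, which come from $E_6$, $E_7$, and $E_8$. This proves (a).

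If $s=1$, the element $\sigma_1$ of Proposition \ref{flag} is a reflection of $V$. Let $R$ be the $G$-orbit of a nonzero vector in its $(-1)$-eigenspace. This set spans $V$ and is stable under the reflections in its elements. Its elements all have the same length for a rational invariant inner product. For $\alpha,\alpha'\in R$, the rational number $2(\alpha,\alpha')/(\alpha,\alpha)$ is twice the cosine of a rational multiple of $\pi$, hence an integer. So $R$ is a simply laced root system on which $G$ acts transitively. Finally, by (\ref{span}) a block other than $I$ gives an integral affine function that takes exactly the values $0$ and $1$ on $B$. If $\Delta$ has lattice width greater than $1$ there is no such function, and $s=1$ by Theorem \ref{FIthm}.
\end{proof}

\section{Examples}

{\bf Example 1.} For $m=1$ and $B=\{0,1,\dots,e\}$, the group $G$ is the symmetric group $W(A_{e-1})$ permuting the roots of $f$. If $f$ is the general cubic polynomial in three variables, then $\sW$ is the primitive cohomology of a cubic surface and $G=W(E_6)$ is the group of the $27$ lines. In both cases $s=1$ and $U=V$.

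\medskip
{\bf Example 2.} Induction and tensor products are both needed in Theorem \ref{main}. Let
\[ f=g(x)+\sum_{j=1}^nt_jg_j(x,y_j), \]
where $g$ is general of degree $d\geq1$, and each $g_j$ is general of degree $1$ in $x$ and degree $e\geq3$ in $y_j$. Here $m=2n+1$. The polytope $\Delta$ projects onto the standard $n$-simplex, so $n\Delta$ has no interior lattice points. A singular zero of $f$ requires all the $g_j(x,\cdot)$ to have a double root at one root $x$ of $g$, and one finds $s=n$.

The coefficients of $g,g_1,\dots,g_n$ form $n+1$ blocks. Apply the construction of Lemma \ref{theta} to the blocks of $g$ and $g_1$, with $Q$ the torus that scales $x$. On a dense open set, $\pr_!\sG$ has fibre
\[ \bigoplus_{g(x)=0}\ \bigotimes_{j=1}^nV_j(x), \]
where $V_j(x)=\Q A_{e-1}$ is the reduced permutation module on the roots of $g_j(x,\cdot)$. When $g$ is held fixed, the summands are irreducible and pairwise nonisomorphic by Lemma \ref{basic}. When $g$ varies, they are permuted transitively. So this representation is irreducible, and it equals $V$. For $n\geq2$ the group $G$ contains no reflection. Indeed, an element that moves a summand has fixed space of codimension at least four, and a tensor product of operators on two spaces of dimension at least two is never a reflection.

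\medskip
{\bf Example 3.} Theorem \ref{main} fails without (\ref{span}). For $f=\lambda_1+\lambda_2x^3$, condition (b) holds, but $G$ is cyclic of order three. For $f=\lambda_1+\lambda_2x^3+\lambda_3y^3$, the family is isotrivial of genus one, so (a) holds although $m$ is even.

\medskip
{\bf Remark.} We have not determined $G$ completely. Theorem \ref{main} does not read off the types of the $R_i$ from $B$, and it does not describe the permutation action of $G$ on the translates of $U$. When (\ref{span}) fails, one would expect complex reflection groups to take the place of Weyl groups. Our proof does not show this, since Lemma \ref{local} depends on the exponents along the $\nabla_j$ being $0$ or $1/2$.

\begin{thebibliography}{99}

\bibitem{AS} A. Adolphson and S. Sperber. Newton polytopes and algebraic hypergeometric series. With an appendix by N. M. Katz. Preprint, arXiv, June 2018.

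\bibitem{B} V. Batyrev. Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori. Duke Math.\ J. {\bf 69} (1993), 349--409.

\bibitem{BBD} A. Beilinson, J. Bernstein, and P. Deligne. Faisceaux pervers. Ast\'erisque {\bf 100} (1982), 5--171.

\bibitem{Be} F. Beukers. Algebraic $A$-hypergeometric functions. Invent.\ Math.\ {\bf 180} (2010), 589--610.

\bibitem{BH} F. Beukers and G. Heckman. Monodromy for the hypergeometric function $_nF_{n-1}$. Invent.\ Math.\ {\bf 95} (1989), 325--354.

\bibitem{Bod} E. Bod. Algebraicity of the Appell-Lauricella and Horn hypergeometric functions. J. Differential Equations {\bf 252} (2012), 541--566.

\bibitem{BKN} C. Borger, A. Kretschmer, and B. Nill. Thin polytopes: lattice polytopes with vanishing local $h^*$-polynomial. Available at {\tt arXiv:2207.09323}.

\bibitem{Br} J.-L. Brylinski. Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques. Ast\'erisque {\bf 140--141} (1986), 3--134.

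\bibitem{C} A. H. Clifford. Representations induced in an invariant subgroup. Ann.\ of Math.\ (2) {\bf 38} (1937), 533--550.

\bibitem{De1} P. Deligne. Th\'eorie de Hodge. II. Publ.\ Math.\ IH\'ES {\bf 40} (1971), 5--57.

\bibitem{De2} P. Deligne. La conjecture de Weil. II. Publ.\ Math.\ IH\'ES {\bf 52} (1980), 137--252.

\bibitem{DM} P. Deligne and G. D. Mostow. Monodromy of hypergeometric functions and non-lattice integral monodromy. Publ.\ Math.\ IH\'ES {\bf 63} (1986), 5--89.

\bibitem{E} A. Esterov. Galois theory for general systems of polynomial equations. Compos.\ Math.\ {\bf 155} (2019), 229--245.

\bibitem{FI} K. Furukawa and A. Ito. A combinatorial description of dual defects of toric varieties. Commun.\ Contemp.\ Math.\ {\bf 23} (2021). Numbering as in {\tt arXiv:1605.05801}.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky. Generalized Euler integrals and $A$-hypergeometric functions. Adv.\ Math.\ {\bf 84} (1990), 255--271.

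\bibitem{KS} M. Kashiwara and P. Schapira. Sheaves on manifolds. Grundlehren Math.\ Wiss.\ 292. Springer-Verlag, Berlin, 1990.

\bibitem{M} D. Massey. The Sebastiani-Thom isomorphism in the derived category. Compositio Math.\ {\bf 125} (2001), 353--362.

\bibitem{RS} T. Reichelt and C. Sevenheck. Non-affine Landau-Ginzburg models and intersection cohomology. Available at {\tt arXiv:1210.6527}.

\bibitem{RW} T. Reichelt and U. Walther. Weight filtrations on GKZ-systems. Available at {\tt arXiv:1809.04247}.

\bibitem{RV} F. Rodriguez-Villegas. Integral ratios of factorials and algebraic hypergeometric functions. Available at {\tt arXiv:math/0701362}.

\bibitem{SW} M. Schulze and U. Walther. Hypergeometric $D$-modules and twisted Gau\ss-Manin systems. J. Algebra {\bf 322} (2009), 3392--3409.

\bibitem{S} H. A. Schwarz. Ueber diejenigen F\"alle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt. J. Reine Angew.\ Math.\ {\bf 75} (1873), 292--335.

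\end{thebibliography}
\end{document}
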